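\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}{\sc Proposition}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{rk}{\sc Remark}[section]
\def\R{\mathbb{R}} \def\E{\mathbb{E}} \def\B{\mathbb{B}}
\def\LL{{\cal L}} \def\TT{{\cal T}} \def\MM{{\cal M}}
\def\ve{\varepsilon} \def\bx{\bar\xi}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Gram}{Gram}

\begin{document}
\title{CLT for Lipschitz-Killing curvatures of Gaussian excursion sets without a rate of decorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kratz and Vadlamani, and M\"uller, proved a central limit theorem for the Lipschitz-Killing curvatures of excursion sets of smooth isotropic Gaussian fields with integrable covariance. We treat all $C^3$ isotropic fields on $\R^d$, $d\ge2$, whose covariance tends to zero, however slowly. In a growing cube, the curvature $\LL_{d-k}$ at threshold $u$ satisfies a CLT for every such field if and only if $u$ is not a zero of the Hermite polynomial $H_k$. At the zeros we give a necessary and sufficient condition on the field. The variance is always at least of the order of the volume. For anisotropic fields with square summable correlations we prove a nondegenerate joint CLT for all curvatures and thresholds.
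\end{abstract}

\section{Introduction and main results}

Limit theorems for the geometry of excursion sets of smooth Gaussian fields are usually proved under an assumption of short memory \cite{KL,EL,KV,Mu}. Our aim is to show that isotropic fields need no such assumption, except at finitely many explicit thresholds, and to decide when the CLT holds at those thresholds.

Throughout, $f$ is a centred, unit variance, stationary Gaussian field on $\R^d$ with $C^3$ paths. Its covariance $r$ and spectral measure $\mu$ are related by $r(x)=\E[f(0)f(x)]=\int e^{i\xi\cdot x}d\mu(\xi)$, and we put $\psi(x)=\max_{|\alpha|\le4}|\partial^\alpha r(x)|$. For $\TT=[-T,T]^d$ and $u\in\R$, let
$$A_u(f;\TT)=\{x\in\TT: f(x)\ge u\}.$$
The Lipschitz-Killing curvatures (LKCs) $\LL_0,\dots,\LL_d$ of this set range from its Euler-Poincar\'e characteristic $\LL_0$ to its volume $\LL_d$. We write $H_0=1$, $H_1(u)=u$, $H_2(u)=u^2-1,\dots$ for the Hermite polynomials.

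Kratz and Vadlamani \cite{KV} proved that each LKC, centred and divided by $|\TT|^{1/2}$, is asymptotically Gaussian when $f$ is isotropic, $\psi$ is integrable and tends to zero, and the spectral density is positive at the origin. M\"uller \cite{Mu} independently obtained the analogous result for balls. Here is our main result.

\begin{theo}\label{main}
Let $d\ge2$, and let $f$ be isotropic with $r(x)\to0$ as $|x|\to\infty$. Fix $k\in\{0,\dots,d\}$ and $u\in\R$, and set $L=\LL_{d-k}(A_u(f;\TT))$ and $\sigma_T^2=\var L$.
\begin{itemize}
\item[(i)] $\sigma_T$ is finite, and $\liminf_{T\to\infty}\sigma_T^2/|\TT|>0$.
\item[(ii)] $(L-\E L)/\sigma_T\to N(0,1)$ in law as $T\to\infty$ if and only if
\begin{equation}\tag{C}\label{C}
T^d\,\mu(|\xi|\le K/T)=o(\sigma_T)\quad\text{for every }K>0.
\end{equation}
\item[(iii)] If $H_k(u)\ne0$, then \eqref{C}, and hence the CLT, always holds.
\item[(iv)] If $H_k(u)=0$, the CLT holds when $\mu(|\xi|\le s)=o(s^{d/2})$ as $s\to0$, in particular when $r\in L^2$. It fails for $r(x)=(1+|x|^2)^{-\alpha/2}$ whenever $0<\alpha<d/2$ and $\alpha\le2$.
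\end{itemize}
\end{theo}

So the set of thresholds in (iii) cannot be enlarged, and the exponent $d/2$ in (iv) is optimal for $d\le4$. The theorem covers monochromatic random waves ($\mu$ uniform on a sphere) for every dimension $d\ge2$, curvature and threshold. Part (i) also shows that the limiting variance in \cite{KV} is always positive; the lower bound given there vanishes at the zeros of $H_k$.

In \cite{KV} it is suggested that stationarity should suffice in place of isotropy, and the joint law of the curvatures is left open. Our second result addresses both points.

\begin{theo}\label{stat}
Let $d\ge1$, and let $f$, not necessarily isotropic, satisfy
\begin{equation}\label{sq}
\sum_{z\in\mathbb Z^d}\ \sup_{x\in z+[0,1]^d}\psi(x)^2<\infty.
\end{equation}
For finitely many distinct pairs $(k_i,u_i)$, let ${\bf L}=(\LL_{d-k_i}(A_{u_i}(f;\TT)))_i$ have covariance matrix $C_T$. Then $C_T\ge c|\TT|I$ for some $c>0$ and all large $T$, and
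$$C_T^{-1/2}({\bf L}-\E{\bf L})\to N(0,I).$$
If \eqref{sq} holds with $\psi$ in place of $\psi^2$, then $|\TT|^{-1/2}({\bf L}-\E{\bf L})\to N(0,\Sigma)$ with $\Sigma$ positive definite.
\end{theo}

\begin{rk}\rm
The closest results beyond integrable covariances are the following. Maini and Nourdin \cite{MN} showed that isotropy can force Gaussian fluctuations under long memory. They treat $\int G(f(x))dx$ for non-odd $G$ of suitable Hermite rank $R$, assuming $\int|\xi|^{-d/R}d\mu<\infty$. Gass \cite{Ga} treats nodal volumes and critical points, for square integrable covariances and for random waves; see also \cite{AGLS}. For planar random waves, the CLT is proved in \cite{NPR} for the nodal length, and in \cite{DST} for the modified Euler-Poincar\'e characteristic at $u\notin\{0,\pm1\}$. Grotto \cite{Gr} completed the case of Hermite polynomials of random waves. Non-Gaussian limits under long memory go back to \cite{DM}. Under decay assumptions, \cite{DEL} treats $\LL_0$ at several thresholds, and \cite{Mc,CLSX} give rates for related functionals. To our knowledge, Theorem \ref{main}(iii) is new even for the volume.
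\end{rk}

As in \cite{KV,Mu}, we start from the Crofton formula, Morse theory and the Wiener chaos expansion. Without a decay assumption the order of $\sigma_T$ is unknown, and the dominant chaos may change with $T$. We therefore bound the spectral mass near the origin in terms of $\sigma_T$ itself, and express every error term through these bounds. The spectral approach to variance lower bounds is close to that of \cite{Ga}.

Section \ref{prelim} collects the tools. Theorem \ref{main} is proved in Section \ref{proof} and Theorem \ref{stat} in Section \ref{proof2}. Section \ref{disc} contains some closing comments.

\section{Preliminaries}\label{prelim}

We take $T$ large. The constants in $\lesssim$ and $\gtrsim$ may depend on the law of $f$, on $k,u$, and on a fixed chaos order $q$, but not on $T$. The closed ball of centre $\zeta$ and radius $s$ is $\B(\zeta,s)$.

\subsection{Wiener chaos expansions}

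Let $J_q$ be the projection on the $q$-th chaos of $f$. In the spectral representation, $J_qX=I_q(g)/q!$ for a symmetric $g\in L^2(\mu^{\otimes q})$, the {\it kernel} of $J_qX$, and $\var J_qX=\|g\|^2/q!$. For $1\le p<q$ set
$$\|g\|_{(p)}=\sup\Big|\int g\,(a\otimes b)\,d\mu^{\otimes q}\Big|\le\|g\|,$$
where $a,b$ run over unit vectors of $L^2(\mu^{\otimes p})$ and $L^2(\mu^{\otimes(q-p)})$. The contraction $g\otimes_pg$ has norm at most $\|g\|_{(p)}\|g\|$. Applying \cite[Theorem 6.3.1]{NP} along subsequences on which the variance of each chaos converges gives the following form of the fourth moment theorem.

\begin{lem}\label{fourth}
Let $X_T$ be centred, with kernels $g_{q,T}$ and $\var X_T\to\tau^2<\infty$. Suppose that $\|g_{q,T}\|_{(p)}\to0$ for all $1\le p<q$, and that $\lim_{Q}\limsup_T\sum_{q>Q}\var J_qX_T=0$. Then $X_T\to N(0,\tau^2)$.
\end{lem}

We also use Arcones' inequality \cite[Lemma 1]{Ar}. If $Z,Z'$ are jointly Gaussian standard vectors in $\R^D$ with cross-covariances bounded by $\ve$, and $G(Z)$ lies in the $q$-th chaos, then $|\E[G(Z)G(Z')]|\le(D\ve)^q\,\E[G(Z)^2]$.

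Let $F$ range over the $3^d$ open faces of $\TT$; the interior is also denoted by $\TT$. Put $e_F(\zeta)=\int_Fe^{i\zeta\cdot x}dx$, so that $e_\TT(\zeta)=(2T)^d\prod_i\sinc(T\zeta_i)$ with $\sinc t=t^{-1}\sin t$. Write $\bx=\xi_1+\dots+\xi_q$. A polynomial $\Pi(\xi_1,\dots,\xi_q)$ is {\it admissible} if it does not depend on $T$ and has degree at most $2$ in each $\xi_j\in\R^d$. Expanding in monomials gives
\begin{equation}\label{face}
\|\Pi\,e_F(\bx)\|^2\lesssim\iint_{F\times F}\psi(x-y)^q\,dx\,dy .
\end{equation}
A finite sum of such kernels with $F\ne\TT$ is a {\it boundary kernel}. Since $i\zeta_je_\TT(\zeta)$ is the difference of the $e_F(\zeta)$ of two opposite facets,
\begin{equation}\label{div}
(\bx\cdot\Pi)\,e_\TT(\bx)\text{ is a boundary kernel if $\Pi$ is a vector of admissible polynomials.}
\end{equation}

\subsection{Setup and assumptions}

The measure $d\mu_*=(1+|\xi|^2)^2d\mu$ is finite. If $f$ is isotropic and $d\ge2$, the classical decay of Fourier transforms of smooth densities on the sphere gives
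\begin{equation}\label{decay}
\psi(x)\lesssim\int(1+|\xi||x|)^{-\beta}d\mu_*(\xi),\qquad\beta=\frac{d-1}2 .
\end{equation}
The same decay shows that $r\to0$ if and only if $\mu(\{0\})=0$. Under \eqref{sq}, Plancherel's theorem shows that $\mu_*$ has a density in $L^2$. Hence, in the setting of either theorem,
\begin{itemize}
\item[(H)] $\psi(x)\to0$ as $|x|\to\infty$, and $\mu$ gives no mass to any affine hyperplane.
\end{itemize}
In particular the covariance matrix $\Lambda$ of $\nabla f(0)$ is invertible. By stationarity, $\nabla f(x)$ is independent of $(f(x),\nabla^2f(x))$. For Theorem \ref{main} we rescale space so that $\Lambda=I$, which changes none of the assertions.

Let $\Phi,\varphi$ be the standard normal distribution function and density, and $c_n=\Phi^{(n)}(-u)$. For $n\ge1$,
\begin{equation}\label{rec}
c_n=H_{n-1}(u)\varphi(u),\qquad c_{n+1}=uc_n-(n-1)c_{n-1},\qquad (c_n,c_{n+1})\ne(0,0).
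\end{equation}

\subsection{The Crofton formula and the Euler-Poincar\'e characteristic}

By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, $u$ is almost surely a regular value of $f$ on every face of $\TT$. So $A_u(f;\TT)$ is a $C^3$ manifold with corners, and has positive reach. By the Crofton formula \cite{Fe}, after multiplying $L$ by a positive constant depending only on $d,k$,
$$L=(2\pi)^{k/2}\int dV\int_{V^\perp}\LL_0\big(A_u(f;\TT)\cap(V+y)\big)\,dy .$$
Here $dV$ is the invariant probability on $k$-dimensional linear subspaces. We keep this normalization.

For almost every $(V,y)$, the faces of the polytope $\TT\cap(V+y)$ are the nonempty sets $F\cap(V+y)$. Such a face is parallel to a subspace $E=E(F,V)$ of dimension $\dim F+k-d$. Write $\nabla_E,\nabla_E^2$ for the gradient and Hessian along $E$. By \cite[Propositions 6.5 and 6.11]{AW}, almost surely $f$ is a Morse function on the polytope, with regular value $u$. Morse's formula \cite[Corollary 9.3.5]{AT} states that the Euler-Poincar\'e characteristic of the excursion set is then the sum, over all faces and all their points with $\nabla_Ef(x)=0$, of
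$$\iota(x)=\operatorname{sign}\det(-\nabla_E^2f(x))\ {\bf 1}\{f(x)\ge u\}\ {\bf 1}\{\nabla_Vf(x)\in N_{F,V}\}.$$
Here $N_{F,V}\subset V$ is the outward normal cone of the face, and an empty determinant equals $1$. Thus
$$L=\sum_FX_F(F),\qquad X_F(B)=(2\pi)^{k/2}\int dV\int_{V^\perp}\ \sum_{x\in B\cap(V+y):\,\nabla_Ef(x)=0}\iota(x)\,dy\qquad(B\subset F).$$
We abbreviate $X_F=X_F(F)$, and define $X_F^+(B)$ by replacing $\iota$ with $1$.

\section{Proof of Theorem \ref{main}}\label{proof}

The proof has three steps:
\begin{enumerate}
\item we expand $L$ in chaoses, boundary terms included, and compute the interior kernels;
\item we bound $\sigma_T$ from below, and deduce that high chaoses and nonlinear boundary terms are negligible;
\item we show that only the second chaos can obstruct the CLT, and that it does so exactly when \eqref{C} fails.
\end{enumerate}
Up to formula \eqref{zero} we use only (H), and not isotropy.

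\subsection{Square integrability}

\begin{lem}\label{L2}
For Borel $B\subset F$, $X_F^+(B)$ is in $L^2$, and its mean is proportional to the measure of $B$ in $F$.
\end{lem}

\begin{proof}
The second claim follows from the Kac-Rice and coarea formulas. For the first, by Minkowski's inequality it suffices to bound the second factorial moment of the number of zeros of $\nabla_Ef$ in a ball of $E$ of fixed radius, uniformly over subspaces $E$ of dimension $l\ge1$. The argument is standard (compare \cite{EL}). For a unit vector $\theta\in E$ and $t>0$, let
$$U_t=\big(\nabla_Ef(0),\ t^{-1}(\nabla_Ef(t\theta)-\nabla_Ef(0))\big),$$
extended by continuity to $t=0$. A linear relation among its coordinates gives $a,b\in E$ with $a\cdot\xi+(b\cdot\xi)(e^{it\theta\cdot\xi}-1)/t=0$ for $\mu$-a.e. $\xi$, the quotient being $i\theta\cdot\xi$ at $t=0$. The imaginary part and (H) force $b=0$, and then $a=0$. By compactness, $U_t$ is uniformly nondegenerate for bounded $t$. So the density of $(\nabla_Ef(0),\nabla_Ef(t\theta))$ at zero is $O(t^{-l})$.

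If $U_t=0$, Taylor's formula bounds $|\nabla_E^2f(0)\theta|$ and $|\nabla_E^2f(t\theta)\theta|$ by $Ct\|f\|_{C^3}$, with the norm taken on a fixed ball. Both Hessian determinants are then at most $Ct\|f\|_{C^3}^l$ in absolute value. The moments of $\|f\|_{C^3}$ are finite. By Gaussian regression and Jensen's inequality, conditioning on $U_t=0$ does not increase them. Hence the two-point Kac-Rice density \cite[Theorem 6.3]{AW} is $O(t^{2-l})$, which is locally integrable on $E$.
\end{proof}

\subsection{Hermite expansion}

\begin{prop}\label{herm}
For $q\ge1$, the kernel of $J_qX_F$ is $P_{q,F}\,e_F(\bx)$ with $P_{q,F}$ admissible. There are constants $C_0,R$ and a sequence $\ve_Q\to0$ such that $C_0\psi\le1/2$ on $\{|x|\ge R\}$ and, for all $Q,T\ge1$,
\begin{equation}\label{tail}
\sum_{q>Q}\var J_qX_F\le\ve_QT^{\dim F}+2\iint_{F\times F,\ |x-y|\ge R}\big(C_0\psi(x-y)\big)^{Q+1}dx\,dy .
\end{equation}
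\end{prop}

\begin{proof}
Write $(f,\nabla f,\nabla^2f)(x)$ as the image of a standard Gaussian vector $Z(x)\in\R^D$ under a fixed injective linear map. This allows the jet to be degenerate. Let $Y$ be a polynomial in finitely many variables of the first chaos. The weighted Kac-Rice formula \cite[Theorem 6.4]{AW}, extended to measurable weights by a monotone class argument, and the coarea formula give
\begin{equation}\label{KR}
\E[YX_F(B)]=\int_B\int\E[Y\mid Z(x)=z]\,d\kappa_F(z)\,dx .
\end{equation}
Here $\kappa_F$ is the average over $V$ of the law of $Z$ given $\nabla_Ef=0$, weighted by $\iota\,|\det\nabla_E^2f|$ and by a bounded function of $V$. That conditional law is standard Gaussian on a subspace, so $\int e^{|z|^2/4}d|\kappa_F|<\infty$.

For a multi-index $n$, put $H_n(z)=\prod_iH_{n_i}(z_i)$ and $a_n=\int H_n\,d\kappa_F/n!$. Cram\'er's bound $|H_j(t)|\le2\sqrt{j!}\,e^{t^2/4}$ shows that $n!\,a_n^2$ is bounded. Taking $Y$ in the $q$-th chaos in \eqref{KR}, we find
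$$J_qX_F(B)=\int_BY_q(x)\,dx,\qquad Y_q(x)=\sum_{|n|=q}a_nH_n(Z(x)).$$
This gives the form of the kernel. Also $\E Y_q(x)^2\le C(q+1)^D$, so Arcones' inequality gives $|\E[Y_q(x)Y_q(y)]|\le(C_0\psi(x-y))^q$, with $C_0$ independent of $q\ge1$. Choose $R$ using (H).

Following \cite{KL,EL}, cut $F$ into cubes of a common side $a\in[1,2]$. By Lemma \ref{L2} and dominated convergence, the value of $X_F$ on a cube with a fixed corner is $L^2$-continuous in $a$. Its chaos tails therefore tend to zero uniformly in $a$. Pairs of cubes at distance less than $R$ give the first term of \eqref{tail}, by stationarity and the Cauchy-Schwarz inequality. The other pairs give the second term, on summing a geometric series.
\end{proof}

Let $P_q=P_{q,\TT}$ and $G_q=P_q\,e_\TT(\bx)$, and let $g_q$ be the kernel of $J_qL$. Then $g_q-G_q$ is a boundary kernel.

\medskip\noindent\underline{\sc Computing $P_q$}\medskip

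Let $Y=I_1(a)$ and $g(x)=\E[Yf(x)]=\int\overline{a(\xi)}e^{i\xi\cdot x}d\mu$. Let $p_V$ be the density of $\nabla_Vf(0)$ and $\Lambda_V$ its covariance matrix. By the Cameron-Martin and Kac-Rice formulas,
$$\E\big[X_\TT e^{Y-\E Y^2/2}\big]=(2\pi)^{k/2}\int_\TT\int p_V(\nabla_Vg)\,\E\big[{\bf 1}\{f+g\ge u\}\det(-\nabla_V^2f-\nabla_V^2g)\big]dV\,dx .$$
The expectation is computed as in \cite[Chapter 11]{AT} and \cite{Ch}. The tensor $\E[\partial_{ab}f\,\partial_{cd}f]$ is fully symmetric. So in Wick's expansion of $\E\det(M-\nabla_V^2f)$, with $M$ deterministic, each term containing a pairing cancels with the term obtained by exchanging the two columns of its first pair. Only $\det M$ remains. Tilting by $e^{sf-s^2/2}$ shifts $\nabla_V^2f$ by $-s\Lambda_V$, whence
$$\E\big[e^{sf-s^2/2}\det(M-\nabla_V^2f)\big]=\det(M+s\Lambda_V).$$
The conditional expectation of the determinant given $f$ is thus obtained by replacing $s^j$ with $H_j(f)$. Since $\int_{u-g}^\infty H_j\varphi=\Phi^{(j)}(g-u)$, we obtain $\E[X_\TT e^{Y-\E Y^2/2}]=\int_\TT\MM(g)\,dx$, where
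\begin{equation}\label{M}
\MM(g)=(2\pi)^{k/2}\int p_V(\nabla_Vg)\,\big[\det(\Lambda_V\partial_s-\nabla_V^2g)\,\Phi(s)\big]_{s=g-u}\,dV
\end{equation}
is an entire function of the $2$-jet of $g$. Replace $Y$ by $tY$ and compare coefficients of $t^q$. A symmetric kernel is determined by its inner products with the $a^{\otimes q}$, so we may take
$$P_q(\xi_1,\dots,\xi_q)=\partial_{t_1}\cdots\partial_{t_q}\,\MM\Big(\sum_jt_je^{i\xi_j\cdot x}\Big)\Big|_{t=0,\ x=0}.$$
In particular,
\begin{equation}\label{zero}
P_q(0,\dots,0)=\omega_k\,c_{k+q},\qquad\omega_k=\int(\det\Lambda_V)^{1/2}dV>0 .
\end{equation}

For the rest of Section \ref{proof}, $f$ is as in Theorem \ref{main} and $\Lambda=I$. Let $\xi^V$ be the projection of $\xi$ on $V$, and let $\Gram$ denote the Gram determinant. Expanding \eqref{M} by the Cauchy-Binet formula gives
$$P_q=\int\sum_{S,S'}c_{k+q-2|S|-|S'|}\ \Gram(\xi_j^V:j\in S)\sum_\pi\prod_{\{i,j\}\in\pi}\xi_i^V\cdot\xi_j^V\ dV .$$
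Here $S,S'$ are disjoint subsets of $\{1,\dots,q\}$ with $|S|\le k$, and $\pi$ runs over the pairings of $S'$. Projecting on $V$ and averaging multiplies $\xi\cdot\eta$, $\Gram(\xi,\eta)$ and $|\xi|^4$ by $\frac kd$, $\frac{k(k-1)}{d(d-1)}$ and $\frac{k(k+2)}{d(d+2)}$ respectively. Omitting terms with a negative index, we get
\begin{align}
P_1(\xi)&=c_{k+1}+\tfrac kd\,c_{k-1}|\xi|^2,\label{P1}\\
P_2(\xi,\eta)&=c_{k+2}+\tfrac kd\,c_k\big(|\xi+\eta|^2-\xi\cdot\eta\big)+\tfrac{k(k-1)}{d(d-1)}\,c_{k-2}\Gram(\xi,\eta).\label{P2}
\end{align}
When all arguments have squared length $d\,y$, we get
\begin{align*}
P_2(\xi,-\xi)&=c_{k+2}+ky\,c_k,\\
P_3(\xi_1,\xi_2,\xi_3)&=c_{k+3}+\tfrac32ky\,c_{k+1}+\tfrac{3d}{4(d-1)}k(k-1)y^2c_{k-1}\qquad\text{if }\bx=0,\\
P_4(\xi,-\xi,\xi,-\xi)&=c_{k+4}+2ky\,c_{k+2}-\tfrac d{d+2}k(k+2)y^2c_k .
\end{align*}
For $P_3$ we used the following facts about three vectors with sum zero, applied to the $\xi_j^V$. Their three $2\times2$ Gram determinants have a common value $G$, and the $3\times3$ one vanishes. Also $\sum_{i<j}\xi_i\cdot\xi_j=-\frac12\sum_j|\xi_j|^2$, and the cyclic sum of $|\xi_1|^2\,\xi_2\cdot\xi_3$ is $-2G$.

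Call $(k,u)$ {\it antisymmetric} if $u=0$ and $k$ is even. In that case $c_{k+2}=kc_k=0$.

\begin{lem}\label{nonzero}
If $(k,u)$ is antisymmetric, $P_3$ does not vanish at any triple of vectors of equal length with sum zero. Otherwise, there is no $\xi$ at which $P_2(\xi,-\xi)$ and $P_4(\xi,-\xi,\xi,-\xi)$ both vanish.
\end{lem}

\begin{proof}
In the antisymmetric case $c_{k+1}\ne0$, and \eqref{rec} gives
$$P_3/c_{k+1}=-(k+1)+\tfrac32ky-\tfrac{3d}{4(d-1)}ky^2\le-(k+1)+\tfrac34k<0 .$$
In the other case, suppose $c_{k+2}=-kyc_k$. Then $uc_{k+1}=c_{k+2}+kc_k=(1-y)kc_k$. If $kc_k=0$, we get $c_{k+2}=0$ and $u=0$, so $k$ is even, which is excluded. Hence $kc_k\ne0$. By \eqref{rec}, $c_{k+4}=(u^2-k-2)c_{k+2}-(k+1)uc_{k+1}$. Therefore
$$\frac{P_4}{kc_k}=-u^2y-(k+1)+(2k+3)y-\Big(2k+\frac{d(k+2)}{d+2}\Big)y^2 .$$
This is negative for $y\ge0$, because $d/(d+2)\ge1/2$ and $(2k+3)^2<(k+1)(10k+4)$ for $k\ge1$.
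\end{proof}

\subsection{Variance bounds}

Set
$$v=\sigma_T^2/T^{2d},\qquad m(n)=\mu_*(|\xi|\le n/T)\quad(n\ge1).$$
Condition \eqref{C} says that $m(n)=o(\sqrt v)$ for each fixed $n$.

\medskip\noindent\underline{\sc Lower bounds}

\begin{prop}\label{lower}
The following hold, uniformly in $n\ge1$.
\begin{itemize}
\item[(a)] $v\gtrsim T^{-d}$. If $d=2$, $(k,u)$ is not antisymmetric, and $\mu$ charges a circle $\{|\xi|=\rho\}$, then $T^2v\to\infty$.
\item[(b)] If $H_k(u)\ne0$, then $m(n)\lesssim v\,n^{d+3/2}$.
\item[(c)] For all $k$ and $u$, $m(n)^3\lesssim v\,n^d$ and $m(n)^2\lesssim v\,n^{d+3/4}$.
\end{itemize}
\end{prop}

\begin{proof}
On bounded sets, boundary kernels are $O(T^{d-1})$, while $e_\TT(\bx)\gtrsim T^d$ when $|\bx|\le1/T$. So if $|P_q|$ is bounded away from zero on a fixed bounded set $U\subset(\R^d)^q$, then
\begin{equation}\label{loc}
v\gtrsim\mu^{\otimes q}\big(U\cap\{|\bx|\le1/T\}\big).
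\end{equation}
We estimate the right side in two ways.

First, let $\nu$ be a finite measure carried by a ball of radius $s\ge1/T$, and let $\check\nu$ be its reflection. Summing over a grid of cubes $\Delta$ of diameter $1/T$, and using the Cauchy-Schwarz inequality,
\begin{equation}\label{pair}
(\nu*\check\nu)(\B(0,1/T))\ge\sum_\Delta\nu(\Delta)^2\gtrsim\nu(\R^d)^2(sT)^{-d}.
\end{equation}
Up to a constant, $T^d\sum_\Delta\nu(\Delta)^2$ is the squared $L^2$ norm of a step function converging weakly to $\nu$. It thus tends to infinity unless $\nu$ has a density in $L^2$.

Second, let $\xi_1,\xi_2,\xi_3$ be independent and uniform on centred spheres with radii in $[s,3s/2]$, where $s\ge1/T$. By the law of cosines, $\xi_1+\xi_2$ has density at least $cs^{-d}$ on $\{3s/4\le|\zeta|\le7s/4\}$. Hence
\begin{equation}\label{tri}
\mathbb P(|\xi_1+\xi_2+\xi_3|\le1/T)\gtrsim(sT)^{-d}.
\end{equation}

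(a) Take $\xi_0\ne0$ in the support of $\mu$. In the antisymmetric case, let $U$ consist of the triples with small sum and with lengths close to $|\xi_0|$, and apply Lemma \ref{nonzero}, \eqref{loc} and \eqref{tri}. Otherwise, let $S$ be a small ball around $\xi_0$. By Lemma \ref{nonzero}, \eqref{loc} applies with $U=S\times(-S)$ or with $U=(S\times(-S))^2$. Use \eqref{pair} with $\nu=\mu|_S$ or $\nu=\mu|_S*\mu|_{-S}$ respectively.

If $d=2$ and $\mu$ charges a circle, take $\xi_0$ on it. Then neither choice of $\nu$ has a density in $L^2$. The first has a singular part. The second dominates a multiple of the image of $ds\,dt$, on the square of an interval, under $(s,t)\mapsto\rho(e^{is}-e^{it})$. This map has Jacobian $\rho^2|\sin(s-t)|$, and $\iint|\sin(s-t)|^{-1}ds\,dt=\infty$.

By (a), the bounds in (b) and (c) are trivial for $n\ge\delta T$, for any fixed $\delta>0$. We may therefore assume $n\le\delta T$ with $\delta$ small, and replace $\mu_*$ by $\mu$.

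(b) We need a lower bound on a spherical average of $|e_\TT|^2$; such averages are studied in \cite{BCT}. Let
$$W=\{z\in\R^d:|\sinc z_i|\ge\ve/(1+|z_i|)\text{ for all }i\}.$$
We claim that, for a small fixed $\ve>0$ and $z$ uniform on the centred sphere of any radius $\rho\ge0$,
\begin{equation}\label{avg}
\E\Big[{\bf 1}_W(z)\prod_i(1+|z_i|)^{-2}\Big]\gtrsim(1+\rho)^{-d-3/2}.
\end{equation}
For large $\rho$, consider the part of the sphere where $z_1>0$, $\sqrt\rho\le z_2\le2\sqrt\rho$, and $|z_j|\le1$ for $j\ge3$. For fixed $z_3,\dots,z_d$, we have $\rho^{-1/2}\le|dz_1/dz_2|\le4\rho^{-1/2}$ there. So the values of $z_2$ with $|\sin z_1|<\ve$ or $|\sin z_2|<\ve$ form a set of length $O(\ve\sqrt\rho)$. The rest of this part lies in $W$ and has probability $\gtrsim\rho^{1/2-(d-1)}$, and on it the product is $\gtrsim\rho^{-3}$. This proves \eqref{avg} for large $\rho$. For bounded $\rho$, note that $\mathbb P(\min_i|\sinc z_i|\le\ve)$ is upper semicontinuous in $\rho$. Since $d\ge2$, it decreases to $0$ with $\ve$, and by Dini's theorem it does so uniformly on compact sets. The claim follows.

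If $T\xi\in W$ and $|\xi|\le\delta$, then $|e_F(\xi)|\lesssim(\delta+1/T)|e_\TT(\xi)|$ for $F\ne\TT$. As $P_1(0)=c_{k+1}\ne0$, we get $|g_1(\xi)|\gtrsim|e_\TT(\xi)|$ there, for small $\delta$. By isotropy and \eqref{avg},
$$v\gtrsim\int_{|\xi|\le\delta}(1+T|\xi|)^{-d-3/2}d\mu(\xi),$$
which gives (b).

(c) If $c_{k+2}\ne0$, then $P_2$ does not vanish near the origin. So \eqref{loc} and \eqref{pair} give $m(n)^2\lesssim vn^d$, which implies both bounds because $m$ is bounded. If $c_{k+2}=0$, then $c_{k+1}\ne0$ and $P_3(0,0,0)=c_{k+3}=-(k+1)c_{k+1}\ne0$. Now \eqref{loc} and \eqref{tri} give
$$\mu(s\le|\xi|\le3s/2)^3\lesssim v(sT)^d\qquad(1/T\le s\le\delta),$$
while (b) gives $m(1)^3\lesssim m(1)\lesssim v$. Summing cube roots over $s=(3/2)^j/T$ yields $m(n)^3\lesssim vn^d$. Multiplying this by (b) yields the second bound.
\end{proof}

This proves part (i) of the theorem. If $H_k(u)\ne0$, then for fixed $n$ we have $m(n)=O(v)$ and $m(n)\to0$. Hence $m(n)^2=o(v)$, which is \eqref{C}. So (iii) will follow from (ii).

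\medskip\noindent\underline{\sc Negligible terms}

\begin{prop}\label{upper}
For $0<|x|\le2\sqrt d\,T$,
\begin{equation}\label{psi}
\psi(x)^4\lesssim v\,(T/|x|)^d .
\end{equation}
Every boundary kernel of order $q\ge2$ has norm $o(\sigma_T)$, and
\begin{equation}\label{unif}
\lim_{Q\to\infty}\limsup_{T\to\infty}\ \sigma_T^{-2}\sum_{q>Q}\var J_qL=0 .
\end{equation}
\end{prop}

\begin{proof}
Splitting \eqref{decay} into dyadic shells gives, for such $x$,
\begin{equation}\label{dyad}
\psi(x)\lesssim\sum_{n=1,2,4,\dots}m(n)\min\Big\{1,\Big(\frac T{n|x|}\Big)^\beta\Big\}.
\end{equation}
We insert the bounds of Proposition \ref{lower}(c). Each resulting sum splits into two geometric series, and is controlled by the term where they meet.

If $d\ge3$, use $m(n)\lesssim(vn^d)^{1/4}$ and $d/4<\beta$ to get \eqref{psi}. If $d=2$, use $m(n)\lesssim\min\{1,(vn^2)^{1/3}\}$ to get $\sum_nm(n)n^{-1/2}\lesssim v^{1/4}$, which again gives \eqref{psi}.

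Similarly, $m(n)\lesssim\min\{1,(vn^{d+3/4})^{1/2}\}$ gives $\sum_nm(n)n^{-\beta}\lesssim v^{\beta/(d+3/4)}$. Since $v\gtrsim T^{-d}$,
$$\psi(x)^2\lesssim(T/|x|)^{d-1}v^{(d-1)/(d+3/4)}\lesssim(T/|x|)^{d-1}\,v\,T^{7/4}.$$
For $F\ne\TT$, separating the pairs with $|x-y|\le1$, we deduce
$$\iint_{F\times F}\psi(x-y)^2dx\,dy\lesssim T^{d-1}+v\,T^{2d-1/4}\log T=o(\sigma_T^2).$$
By \eqref{face}, this proves the claim on boundary kernels. By \eqref{tail} with $Q=1$, it also gives $\sum_{q\ge2}\var J_qX_F=o(\sigma_T^2)$ for $F\ne\TT$. Finally, by \eqref{psi},
$$\int_{|x|\le2\sqrt dT}\psi^5\,dx\lesssim\int_{\R^d}\min\{1,(vT^d|x|^{-d})^{5/4}\}\,dx\lesssim vT^d .$$
So \eqref{tail} gives $\sum_{q>Q}\var J_qX_\TT\lesssim(\ve_Q+2^{-Q})\sigma_T^2$, uniformly in $Q\ge4$.
\end{proof}

\subsection{Contractions and the central limit theorem}\label{contr}

\begin{prop}\label{op}
For $q\ge3$ and $1\le p<q$, we have $\|g_q\|_{(p)}=o(\sigma_T)$. Under \eqref{C}, the same holds for $q=2$.
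\end{prop}

\begin{proof}
By Proposition \ref{upper} we may replace $g_q$ by $G_q$. For a finite measure $\nu$, put $\lambda(\nu)=\sup_\zeta\nu(\B(\zeta,1/T))$. Note that $\lambda(\nu*\nu')\le\lambda(\nu)\nu'(\R^d)$. If $A(x)=\int a(\zeta)e^{i\zeta\cdot x}d\nu(\zeta)$, then
\begin{equation}\label{sieve}
\int_\TT|A|^2dx\lesssim T^d\lambda(\nu)\|a\|_{L^2(\nu)}^2 .
\end{equation}
To see this, majorize ${\bf 1}_\TT$ by $w(x/T)$, where $w\ge0$ has a bounded Fourier transform supported in the unit ball. Then expand the square and use $2|a(\zeta)a(\zeta')|\le|a(\zeta)|^2+|a(\zeta')|^2$.

Let $\nu_p$ be the $p$-fold convolution of $\mu_*$. In the definition of $\|G_q\|_{(p)}$, expand $P_q$ in monomials, and take conditional expectations given $\xi_1+\dots+\xi_p$ and $\xi_{p+1}+\dots+\xi_q$. Since $P_q$ is admissible, this gives
\begin{equation}\label{AB}
\|G_q\|_{(p)}\lesssim\sup\Big|\int_\TT AB\,dx\Big|\lesssim T^d\big(\lambda(\nu_p)\lambda(\nu_{q-p})\big)^{1/2}.
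\end{equation}
The supremum is over $A=\int ae^{i\zeta\cdot x}d\nu_p$ and $B=\int be^{i\zeta\cdot x}d\nu_{q-p}$, with $a,b$ in the unit balls of $L^2(\nu_p)$ and $L^2(\nu_{q-p})$.

A ball of radius $1/T$ carries a fraction $O((1+T\rho)^{1-d})$ of a sphere of radius $\rho$. So, by isotropy,
\begin{equation}\label{cap}
\mu_*(\B(\zeta,1/T))\lesssim(1+T|\zeta|)^{1-d}\,\mu_*\big(\big||\xi|-|\zeta|\big|\le1/T\big).
\end{equation}
Let $\mu_\delta$ and $\mu^\delta$ be the restrictions of $\mu_*$ to $\{|\xi|\le\delta\}$ and to its complement. Unless $d=2$ and $(k,u)$ is antisymmetric, we have
\begin{equation}\label{high}
\lambda(\mu^\delta)=o(\sqrt v)\quad\text{for each fixed }\delta>0 .
\end{equation}
Indeed, $\lambda(\mu^\delta)=O(T^{1-d})$ and $\sqrt v\gtrsim T^{-d/2}$, which settles $d\ge3$. If $d=2$ and $\mu$ charges no circle, \eqref{cap} gives $\lambda(\mu^\delta)=o(1/T)$. If it charges a circle, then $T\sqrt v\to\infty$ by Proposition \ref{lower}(a).

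\medskip\noindent\underline{\sc Case 1: $d\ge3$ or $c_{k+2}\ne0$}\medskip

Here \eqref{high} holds. We claim that for some $\delta_0>0$,
\begin{equation}\label{low}
\mu_*(\B(\zeta,1/T))\lesssim\sqrt v\,(1+T|\zeta|)^{-1/8}\qquad(|\zeta|\le\delta_0).
\end{equation}
For $d\ge3$ this follows from \eqref{cap}, because $m(n)n^{1-d}\lesssim\sqrt v\,n^{11/8-d/2}$. For $d=2$ and $c_{k+2}\ne0$, the ball $S=\B(\zeta,1/(2T))$ has $\gtrsim1+T|\zeta|$ disjoint rotated copies $S'$. Applying \eqref{loc} near the origin, and summing over the sets $S'\times(-S')$, gives $v\gtrsim(1+T|\zeta|)\mu(S)^2$. Boundedly many such balls cover a ball of radius $1/T$, so \eqref{low} follows.

By \eqref{high} and \eqref{low}, $\lambda(\mu_*)\lesssim\sqrt v$. For $p\ge2$ and every $\delta>0$,
$$\lambda(\nu_p)\lesssim\lambda(\nu_2)\lesssim\mu_\delta(\R^d)\lambda(\mu_*)+\lambda(\mu^\delta).$$
As $\mu_\delta(\R^d)\to0$ with $\delta$, we get $\lambda(\nu_p)=o(\sqrt v)$. So \eqref{AB} settles $q\ge3$. Under \eqref{C}, the balls with $|\zeta|\le K/T$ have mass at most $m(K+1)=o(\sqrt v)$ for each $K$. With \eqref{high} and \eqref{low} this gives $\lambda(\mu_*)=o(\sqrt v)$, which settles $q=2$.

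\medskip\noindent\underline{\sc Case 2: $d=2$ and $c_{k+2}=0$}\medskip

Now $H_k(u)\ne0$, so \eqref{C} holds. Choose a bounded radial function $w$, supported in the unit disc, whose Fourier transform majorizes the indicator of that disc. The Fourier transform $\widehat{\mu_*}=(1-\Delta)^2r$ is radial and $O(\psi)$. Averaging $e^{-i\zeta\cdot x}$ over circles and using \eqref{psi}, we get for $p\ge2$
\begin{align}
\nu_p(\B(\zeta,1/T))&\le T^{-2}\int w(x/T)\,\widehat{\mu_*}(x)^pe^{-i\zeta\cdot x}dx\notag\\
&\lesssim T^{-2}\int_{|x|\le T}\frac{\psi(x)^p\,dx}{(1+|\zeta||x|)^{1/2}}\lesssim\sqrt v\,(1+T|\zeta|)^{-1/2}.\label{conv}
\end{align}
For $p\ge3$ and any $R'>0$, the middle bound is $\lesssim T^{-2}R'^2+\sqrt v\sup_{|x|\ge R'}\psi$. Hence $\lambda(\nu_p)=o(\sqrt v)$ for $p\ge3$. By \eqref{AB} and the symmetry between $p$ and $q-p$, three situations remain.

\smallskip{\it The case $q=2$.} By \eqref{P2}, \eqref{div} and the identity $\Gram(\xi,\eta)=\det(\xi,\eta)\det(\xi,\xi+\eta)$, the kernel $G_2$ equals $-\frac k2c_k(\xi\cdot\eta)e_\TT(\xi+\eta)$ plus a boundary kernel. (For integration by parts in the second chaos, compare \cite{Vi}.) In the antisymmetric case $kc_k=0$, and we are done. Otherwise \eqref{sieve} bounds the norm $\|\cdot\|_{(1)}$ of the first term by $CT^2\lambda(|\xi|^2\mu)$. For every $\delta>0$,
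$$\lambda(|\xi|^2\mu)\lesssim\sup_{\rho\le\delta}\frac{\rho^2}{1+T\rho}+\lambda(\mu^\delta)\lesssim\delta\sqrt v+o(\sqrt v),$$
as required.

\smallskip{\it The case $q=4$, $p=2$.} Suppose first that $(k,u)$ is not antisymmetric, and let $\ve=\mu_\delta(\R^2)$. Bound \eqref{dyad} holds for $|\widehat{\mu_\delta}|$ with $\min\{\ve,m(n)\}$ in place of $m(n)$. It gives $|\widehat{\mu_\delta}(x)|^4\lesssim\ve v(T/|x|)^2$. As in \eqref{conv}, $\lambda(\mu_\delta*\mu_\delta)\lesssim\sqrt{\ve v}$. With \eqref{high}, and letting $\delta\to0$, we get $\lambda(\nu_2)=o(\sqrt v)$, and \eqref{AB} concludes.

In the antisymmetric case, consider the part of $\MM(g)$ that is even in $g$. By \eqref{M} it is constant if $k=0$. If $k=2$, it equals
$$\tfrac12e^{-|\nabla g|^2/2}\det\nabla^2g=\pi\big[\partial_1\big(\Phi(\partial_1g)\,\partial_2\Phi(\partial_2g)\big)-\partial_2\big(\Phi(\partial_1g)\,\partial_1\Phi(\partial_2g)\big)\big].$$
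This is the divergence of an entire function of the $2$-jet of $g$. So $G_4$ is a boundary kernel by \eqref{div}, and its norm is $o(\sigma_T)$.

\smallskip{\it The case $q\ge3$, $p=1$.} We use the first inequality in \eqref{AB}. Write $A=\sum_{n=1,2,4,\dots}A_n$, by restricting the frequency to $D_1=\{T|\xi|\le1\}$ and to $D_n=\{n/2<T|\xi|\le n\}$. For each $n$ write $B=B_n'+B_n''$, where $B_n'$ carries the frequencies with $T|\zeta|>n/8$. We have $\lambda(\mu_*|_{D_n})\lesssim m(n)/n$. So \eqref{sieve} and \eqref{conv} give
\begin{equation}\label{block}
\Big|\int_\TT A_nB_n'\,dx\Big|^2\lesssim T^4\sqrt v\ m(n)\,n^{-3/2}.
\end{equation}
For $B_n''$, the Cauchy-Schwarz inequality gives
$$\Big|\int_\TT A_nB_n''\,dx\Big|^2\le\int_{T|\zeta|\le n/8}\int_{D_n}|e_\TT(\xi+\zeta)|^2d\mu_*(\xi)\,d\nu_{q-1}(\zeta).$$
The inner integral is $\lesssim T^4m(n)n^{-3}$. This is trivial for $n=1$. For $n\ge2$, take a centred circle in $D_n$, and by symmetry consider the arcs where the coordinates of $\xi$ satisfy $|\xi^{(1)}|\ge|\xi^{(2)}|$. There $T|\xi^{(1)}+\zeta^{(1)}|\ge n/5$, so
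$$|e_\TT(\xi+\zeta)|^2\lesssim T^4n^{-2}(1+T|\xi^{(2)}+\zeta^{(2)}|)^{-2}.$$
On these arcs, the uniform probability on the circle projects to a density $O(T/n)$ in $\xi^{(2)}$, which proves the bound. Next, \eqref{conv} gives $\nu_{q-1}(\B(0,n/T))\lesssim\sqrt v\,n^{3/2}$. Thus \eqref{block} holds for $B_n''$ too, and
$$\|G_q\|_{(1)}\lesssim\sigma_T\sum_{n=1,2,4,\dots}\Big(\frac{m(n)}{\sqrt v\ n^{3/2}}\Big)^{1/2}.$$
The $n$-th term is $O(n^{-1/16})$ by Proposition \ref{lower}(c), and tends to zero by \eqref{C}. Dominated convergence completes the proof.
\end{proof}

\noindent\underline{\sc Sufficiency of \eqref{C}}\medskip

Under \eqref{C}, Proposition \ref{op} and \eqref{unif} are the hypotheses of Lemma \ref{fourth} for $X_T=(L-\E L)/\sigma_T$.

\medskip\noindent\underline{\sc Necessity of \eqref{C}}\medskip

Suppose that \eqref{C} fails. Then $H_k(u)=0$, so $c_{k+2}\ne0$. For some $K$, and along a sequence $T\to\infty$, we have $\mu(\B(0,K/T))\gtrsim\sqrt v$. By covering, there are balls $S$ of radius $1/(2T)$, at distance $O(1/T)$ from the origin, with $\mu(S)\gtrsim\sqrt v$. On $S\times(-S)$ we have $g_2=(c_{k+2}+o(1))e_\TT(\bx)$ and $e_\TT(\bx)\gtrsim T^d$. Testing against normalized indicators gives
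$$\|g_2\|_{(1)}\gtrsim T^d\mu(S)\gtrsim\sigma_T .$$
Diagonalize $J_2X_T=\sum_ja_j(N_j^2-1)$, with independent standard Gaussians $N_j$ in the first chaos and $|a_1|$ maximal. Then $|a_1|=\|g_2\|_{(1)}/(2\sigma_T)\gtrsim1$.

Let $\cal G$ be generated by the variables of the first chaos that are orthogonal to $N_1$. Conditioning on $\cal G$ projects each argument of a kernel orthogonally to the direction of $N_1$. For $q\ge3$, Proposition \ref{op} therefore gives
$$\|J_qX_T-\E[J_qX_T\mid{\cal G}]\|_2\lesssim\|g_q\|_{(1)}/\sigma_T\to0 .$$
With \eqref{unif} we obtain, in $L^2$,
$$X_T=a_1(N_1^2-1)+bN_1+\E[X_T\mid{\cal G}]+o(1),$$
where $a_1$, $b$ and $\|\E[X_T\mid{\cal G}]\|_2$ are bounded. Along a subsequence, $X_T$ converges in law to $a(N^2-1)+b'N+X'$, where $a\ne0$ and $X'$ is independent of the standard Gaussian $N$. By Cram\'er's decomposition theorem, a sum of independent variables is Gaussian only if each summand is. But $a(N^2-1)+b'N$ is nonconstant and bounded on one side. So the CLT fails. This proves (ii), and with it (iii).

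\medskip\noindent\underline{\sc The exceptional thresholds}\medskip

If $\mu(|\xi|\le s)=o(s^{d/2})$, then \eqref{C} follows from (i). If $r\in L^2$, then $\mu$ has a density in $L^2$, and this hypothesis holds by the Cauchy-Schwarz inequality.

Finally let $H_k(u)=0$, and let $r$ be as in (iv), up to scaling. Then $\psi(x)\lesssim(1+|x|)^{-\alpha}$. The identity
$$(1+|x|^2)^{-\alpha/2}=\Gamma(\alpha/2)^{-1}\int_0^\infty e^{-t|x|^2}t^{\alpha/2-1}e^{-t}dt$$
exhibits $\mu$ as a mixture of Gaussian laws, and shows that $\mu(|\xi|\le s)\asymp s^\alpha$ for small $s$. By \eqref{P1} and \eqref{div}, $g_1$ is a boundary kernel. Since $\alpha<d-1$, \eqref{face} gives $\var J_1L\lesssim T^{2d-2-\alpha}$. By \eqref{tail} with $Q=1$, the other chaoses contribute $O(T^d+T^{2d-2\alpha})$. As $\alpha\le2$ and $\alpha<d/2$,
$$\sigma_T\lesssim T^{d-\alpha}\lesssim T^d\mu(|\xi|\le1/T).$$
So \eqref{C} fails, and Theorem \ref{main} is proved. \qed

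\section{Proof of Theorem \ref{stat}}\label{proof2}

By \eqref{sq}, $\iint_{F\times F}\psi(x-y)^2dx\,dy\lesssim T^{\dim F}$ for every face $F$. Let $L$ be a coordinate of $\bf L$. By \eqref{tail}, the boundary faces contribute $O(T^{d-1})$ to the variance of its chaoses of order at least $2$, and
$$\sum_{q>Q}\var J_qL\lesssim(\ve_Q+2^{-Q})T^d .$$
Since $\mu_*$ has a density in $L^2$, we have $\lambda(\mu_*)=o(T^{-d/2})$. The bound \eqref{AB} did not use isotropy, so $\|g_q\|_{(p)}=o(T^{d/2})$ for $1\le p<q$. Once we know that $C_T\ge c|\TT|I$, Lemma \ref{fourth} applies to each linear combination of the coordinates of $C_T^{-1/2}({\bf L}-\E{\bf L})$, and the CLT follows.

Let $h$ be the density of $\mu$. For a real vector $w$, let $R_q=\sum_iw_iP_q^{(i)}$, where $P_q^{(i)}$ corresponds to $(k_i,u_i)$. For $q\ge2$, the image of $|R_q|^2\mu^{\otimes q}$ under $\bx$ has a bounded continuous density, being a finite combination of $q$-fold convolutions of functions in $L^1\cap L^2$. Since $|e_\TT|^2/((2\pi)^d|\TT|)$ is an approximate identity,
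$$\frac{\var J_q(w\cdot{\bf L})}{|\TT|}\longrightarrow w^\top\Sigma_qw:=\frac{(2\pi)^d}{q!}\int_{\bx=0}|R_q|^2\prod_{j=1}^qh(\xi_j)\,d\xi_1\cdots d\xi_{q-1}.$$

Suppose that these limits vanish for all $q\ge2$. The continuous function $h*h$ is positive on a ball $\B(0,\ve)$, so $h^{*2j}$ is positive in the interior of $\B(0,j\ve)$. Hence $h^{*q}(0)>0$ for all large $q$, odd or even. For such $q$, the polynomial $R_q$ vanishes on a subset of positive measure of the subspace $\{\bx=0\}$, and hence at the origin. By \eqref{zero}, all derivatives of large order of the entire function
$$\Theta(s)=\sum_iw_i\,\omega_{k_i}\Phi^{(k_i)}(s-u_i)$$
vanish at $0$. So $\Theta$ is a polynomial. It is bounded on $\R$, hence constant. The Fourier transform of $\Theta'=0$ gives $\sum_jw_j\omega_{k_j}(i\tau)^{k_j}e^{-i\tau u_j}=0$ for all real $\tau$. The pairs $(k_j,u_j)$ are distinct, so $w=0$.

Thus some finite sum $\Sigma_2+\dots+\Sigma_Q$ is positive definite, which proves $C_T\ge c|\TT|I$.

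If \eqref{sq} holds with $\psi$ in place of $\psi^2$, the boundary part of the first chaos has variance $O(T^{d-1})$ by \eqref{face}. The covariance matrix of its interior part, divided by $|\TT|$, converges by dominated convergence. Hence $C_T/|\TT|$ converges to a positive definite matrix $\Sigma$. \qed

\section{Discussion}\label{disc}

{\sc Joint convergence under long memory:}
The estimates used in Lemma \ref{fourth} are stable under linear combinations. Suppose that finitely many pairs $(k_i,u_i)$ satisfy \eqref{C} in the setting of Theorem \ref{main}. Then the vector of standardized LKCs converges to a Gaussian vector along every sequence on which its correlation matrix converges. We do not claim that the limit is nondegenerate.

\medskip\noindent{\sc The shape of the window:}
Inequality \eqref{avg} relies on the fact that the Fourier transform of a cube vanishes identically on no centred sphere. This is false for a ball, and for an interval in dimension one. Our proof of Theorem \ref{main}(iii) does not extend to those windows.

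\begin{thebibliography}{99}\small
\bibitem{AT} R. Adler, J. Taylor. {\it Random Fields and Geometry}. Springer, 2007.
\bibitem{AGLS} M. Ancona, L. Gass, T. Letendre, M. Stecconi. Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems. arXiv:2501.10226.
\bibitem{Ar} M. Arcones. Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. {\it Ann. Probab.} 22 (1994).
\bibitem{AW} J.-M. Aza\"is, M. Wschebor. {\it Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.
\bibitem{BCT} L. Brandolini, L. Colzani, G. Travaglini. Average decay of Fourier transforms and integer points in polyhedra. {\it Ark. Mat.} 35 (1997).
\bibitem{Ch} D. Cheng. Excursion probability of certain non-centered smooth Gaussian random fields. {\it Stochastic Process. Appl.} 126 (2016).
\bibitem{CLSX} Y. Cheng, S.-H. Liu, Q.-M. Shao, J.-Y. Xu. Three quantitative central limit theorems for the unbounded excursion component of a Gaussian field. arXiv:2610.37240.
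\bibitem{DEL} E. Di Bernardino, A. Estrade, J. Le\'on. A test of Gaussianity based on the Euler characteristic of excursion sets. {\it Electron. J. Stat.} 11 (2017).
\bibitem{DST} E. Di Bernardino, R. Shevchenko, A. P. Todino. On the Euler-Poincar\'e characteristic of the planar Berry's random wave: fluctuations and a perturbation study. arXiv:2406.01725.
\bibitem{DM} R. Dobrushin, P. Major. Non-central limit theorems for non-linear functionals of Gaussian fields. {\it Z. Wahrsch. Verw. Gebiete} 50 (1979).
\bibitem{EL} A. Estrade, J. Le\'on. A central limit theorem for the Euler characteristic of a Gaussian excursion set. {\it Ann. Probab.} 44 (2016).
\bibitem{Fe} H. Federer. Curvature measures. {\it Trans. Amer. Math. Soc.} 93 (1959).
\bibitem{Ga} L. Gass. Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points. arXiv:2501.07356.
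\bibitem{Gr} F. Grotto. The missing central limit theorems for local functionals of Berry's random wave model. arXiv:2606.06489.
\bibitem{KL} M. Kratz, J. Le\'on. Central limit theorems for level functionals of stationary Gaussian processes and fields. {\it J. Theoret. Probab.} 14 (2001).
\bibitem{KV} M. Kratz, S. Vadlamani. CLT for Lipschitz-Killing curvatures of excursion sets of Gaussian fields. arXiv:1607.07507; {\it J. Theoret. Probab.} 31 (2018).
\bibitem{MN} L. Maini, I. Nourdin. Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields. arXiv:2206.14458; {\it Ann. Probab.} 52 (2024).
\bibitem{Mc} M. McAuley. Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association. arXiv:2601.04002.
\bibitem{Mu} D. M\"uller. A central limit theorem for Lipschitz-Killing curvatures of Gaussian excursions. {\it J. Math. Anal. Appl.} 452 (2017).
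\bibitem{NP} I. Nourdin, G. Peccati. {\it Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{NPR} I. Nourdin, G. Peccati, M. Rossi. Nodal statistics of planar random waves. {\it Comm. Math. Phys.} 369 (2019).
\bibitem{Vi} A. Vidotto. Random Lipschitz-Killing curvatures: reduction principles, integration by parts and Wiener chaos. arXiv:2108.01354.
\end{thebibliography}
\end{document}
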